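\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dfc}{def}

\title[Multiplier ideals and tangent vectors]{Multiplier ideals and tangent vectors: Failure of the inductive step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical bounds in Fujita's freeness conjecture are proved by cutting down log canonical centres. We show that the corresponding inductive step for tangent vectors is false on smooth projective threefolds, with any constant. An adjoint system can fail to separate a tangent vector although the relevant jump of multiplier ideals is supported on curves of arbitrarily large degree. We also show that Helmke's multiplicity bound has no analogue for tangent vectors in any dimension at least three.

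The examples are built from three smooth surfaces attached to a finite subgroup of $\mathrm{PGL}_2(\C)$. They do not decide Fujita's very ampleness conjecture itself.
\end{abstract}

\keywords{Fujita's conjecture; multiplier ideals; log canonical centres; tangent vectors; Klein forms.}
\subjclass[2020]{Primary 14F18; Secondary 14C20, 14B05}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be an ample divisor on a smooth projective variety $X$ of dimension $n$. Fujita \cite{Fuj87} conjectured that $K_X+mL$ is free for $m\geq n+1$ and very ample for $m\geq n+2$. Angehrn and Siu \cite{AS95} proved freeness with a quadratic bound. Recently, Han \cite{Han26} obtained a linear bound, and a proof of the sharp bound appeared in the preprint \cite{OAI26}.

For very ampleness, we know of no bound depending only on $n$ once $n\geq3$. Distinct points can be separated by the method of \cite{AS95}, so the difficulty lies in tangent vectors. The basic question is whether the induction on log canonical centres extends to them.

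In this paper, we show that its direct extension is false. We neither prove nor disprove the very ampleness conjecture; Remark~\ref{rem:scope} describes the limits of the result.

\subsection{Main theorem}
For an effective $\Q$-divisor $\Delta$, write $\J(\Delta)$ for its multiplier ideal, and put
\[
\J^-(\Delta)=\J((1-\varepsilon)\Delta),\qquad 0<\varepsilon\ll1.
\]
We call $\J^-(\Delta)/\J(\Delta)$ the \emph{jumping module}. Consider a Cartier divisor $N\equiv K_X+\Delta+A$, where $A$ is an ample $\Q$-divisor.

The last step of the induction for freeness reads as follows; see \cite{Ein97,Hel97,Kaw97}. Suppose that at a point $x$ we have $\J(\Delta)\subset\fm_x$ and $\J^-(\Delta)\not\subset\fm_x$. Suppose also that, near $x$, the jumping module is the direct image of a line bundle on the normalization of a curve $W$. Then $W$ is smooth at $x$. If its component through $x$ has $A$-degree greater than $1$, then $|N|$ is free at $x$.

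To separate a nonzero tangent vector $\xi$ at $x$, one replaces $\fm_x$ by the ideal
\[
I_\xi=\{f\in\fm_x:\xi f=0\}
\]
of colength two. We say that $\Delta$ is \emph{$\xi$-critical} if $\J(\Delta)\subset I_\xi$ and $\J^-(\Delta)\not\subset I_\xi$. Our main result is that no constant can then take the place of $1$.

\begin{theorem}\label{thm:main}
Let $m\geq1$ be an integer. There are a smooth projective threefold $X$, a nonzero tangent vector $\xi$ at a point $x\in X$, and a Cartier divisor $N\equiv K_X+\Delta+A$, with $\Delta$ effective, $\lfloor\Delta\rfloor=0$ and $A$ ample, such that:
\begin{enumerate}[label=(\arabic*)]
\item $\Delta$ is $\xi$-critical;
\item the jumping module is the direct image of a line bundle on the normalization of $W_1\cup W_2$, where $W_1$ and $W_2$ are irreducible curves through $x$;
\item $A\cdot W_1=A\cdot W_2=m$;
\item $|N|$ does not separate $\xi$.
\end{enumerate}
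\end{theorem}

In these examples the pair $(X,\Delta)$ fails to be log canonical along a third curve, which does not contribute to the jumping module. The icosahedral group gives an example that is log canonical away from $x$.

\begin{theorem}\label{thm:ico}
There are $X,x,\xi$ and $N\equiv K_X+\Delta+A$ as above, satisfying \textup{(1)} and \textup{(4)}, such that $(X,\Delta)$ is log canonical on $X\setminus\{x\}$ and $\J(\Delta)$ is the ideal of a reduced curve with three irreducible components. These components have $A$-degrees $30$, $20$ and $12$.
\end{theorem}

Both theorems come from a local phenomenon. The cost of cutting down a $d$-dimensional centre $W$ is governed by the product of $\mult_xW$ and the $d$-th power of the deficit of $\Delta$. Helmke \cite{Hel97} proved that a minimal log canonical centre has multiplicity at most $\binom{n-1}{d-1}$. For a tangent vector, the corresponding deficit is
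\[
\dfc_\xi(\Delta)=\sup\bigl\{t\geq0:\J\bigl((1-\varepsilon)\Delta\cdot\fm_x^t\bigr)\not\subset I_\xi\text{ for all }0<\varepsilon<1\bigr\}.
\]
The multiplicity is now unbounded, even when the deficit equals the dimension of the centre.

\begin{theorem}\label{thm:local}
Let $n\geq3$ and $k\geq2$. There are a nonzero tangent vector $\xi$ at $0\in\A^n$ and a $\xi$-critical divisor $\Delta$, supported on three smooth hypersurfaces and with $\lfloor\Delta\rfloor=0$, such that $\J(\Delta)$ is the ideal of a reduced subscheme $W$ of pure codimension two and
\[
\mult_0\Delta=2+\frac1{2k},\qquad \dfc_\xi(\Delta)=\dim W,\qquad \mult_0W=2k+2.
\]
The scheme $W$ has $2k+2$ irreducible components. The vector $\xi$ is tangent to $W$, but not to the union of any $2k+1$ of them.
\end{theorem}

The last assertion shows that one cannot discard components of $W$ by tie-breaking. Codimension two is the first case in which the multiplicity can be unbounded. Indeed, a $\xi$-critical divisor satisfies $\J^-(\Delta)\not\subset\fm_x^2$, so blowing up $x$ gives $\mult_x\Delta\leq n+1$. This bounds the multiplicity of the divisorial part of the non-klt locus.

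The construction starts from a relation $f_1^{p_1}+f_2^{p_2}+f_3^{p_3}=0$ between binary forms, whose terms have degree $w$. We take three graphs in $\A^3$ whose differences are the three terms. They meet in $w+2$ curves, one more than a binary form of degree $w$ can interpolate, and this forces the vertical vector to be tangent to their union. The orders of contact allow all these curves to be non-klt for a divisor of weighted degree only $2w+1$. We then place this germ in a $\mathbb P^1$-bundle over a surface, where the residue theorem prevents separation.

\subsection{Related works}
Both parts of Fujita's conjecture hold on surfaces by Reider \cite{Rei88}. Freeness in dimensions three, four and five is due to Ein--Lazarsfeld \cite{EL93}, Kawamata \cite{Kaw97} and Ye--Zhu \cite{YZ20}. The deficit of a log canonical pair was introduced by Ein \cite{Ein97} and Helmke \cite{Hel97}, and our definition is modelled on theirs. Effective very ampleness of $2K_X+mL$ was proved by Demailly \cite{Dem93} and Siu \cite{Siu96}. See \cite{Dao26} for known cases of very ampleness of $K_X+mL$.

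The ingredients of our construction are classical. The forms $f_i$ are those of Klein \cite{Kle84}. The coefficients in Theorem~\ref{thm:local} are exponents of Euler integrals for hypergeometric equations in Schwarz's list \cite{Sch73}. Blowing up base points of a pencil to obtain a divisor of small degree is the idea behind Miranda's examples \cite[Section~5.2]{Laz04}. The base point used in the last step comes from the residue theorem of Griffiths and Harris \cite{GH78a}.

\subsection{Conventions and Notations}
We work over $\C$. The linear system $|N|$ \emph{separates} $\xi$ if some section of $\cO_X(N)$ vanishes at $x$ and has nonzero derivative along $\xi$. A vector $\xi$ is \emph{tangent} to a subscheme $W$ if $I_W\subset I_\xi$. Whenever the indices $i,j,l$ occur together, $\{i,j,l\}=\{1,2,3\}$.

For multiplier ideals we follow \cite[Chapter~9]{Laz04}. We use both the definition by a log resolution and the equivalent definition by local integrability. In particular, they can be computed in analytic coordinates.

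\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains two computations of multiplier ideals and recalls the Klein forms. Section~\ref{sec:local} constructs the local model and proves Theorem~\ref{thm:local}. Theorems~\ref{thm:main} and~\ref{thm:ico} are proved in Section~\ref{sec:global}. Section~\ref{sec:optimal} shows that the constant $12$ cannot be increased with homogeneous divisors on three graphs.

\section{Preliminary}\label{sec:prelim}

\subsection{Homogeneous divisors}
Give the coordinates of $\A^n$ positive integral weights $a_1,\ldots,a_n$, and put $a=\sum a_i$. An effective $\Q$-divisor $\Delta=\sum c_h\operatorname{div}(g_h)$ is \emph{homogeneous} if every $g_h$ is weighted homogeneous. Its degree is $\sum c_h\deg g_h$. The ideals $\J(\Delta\cdot\fm_0^t)$ are then invariant under $\C^*$, so they are homogeneous.

\begin{lemma}\label{lem:shell}
Let $\Delta$ be homogeneous of degree $\tau$, and let $f\neq0$ be homogeneous of degree $d$.
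\begin{enumerate}[label=(\arabic*)]
\item Let $\mathfrak b$ be generated by a nonempty set of coordinates of weight one, and let $t\geq0$. Then $f\in\J(\Delta\cdot\mathfrak b^t)$ if and only if this membership holds on $\A^n\setminus\{0\}$ and $d+a>\tau+t$.
\item If $f\in\J(\Delta\cdot\fm_0^t)$, then $d+a>\tau+t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=\max_i|x_i|^{1/a_i}$. The punctured unit polydisc is the union of the compact shells
\[
B_q=\{2^{-q-1}\leq\rho\leq2^{-q}\},\qquad q\geq0,
\]
which overlap in sets of measure zero. The action of $2^{-q}\in\C^*$ carries $B_0$ onto $B_q$. Hence the integral of $|f|^2|\mathfrak b|^{-2t}\prod|g_h|^{-2c_h}$ over $B_q$ equals $2^{-2q(d+a-\tau-t)}$ times its integral over $B_0$. Every nonzero orbit meets $B_0$, so the latter integral is finite exactly when the membership holds away from the origin. Summing over $q$ proves (1).

On $B_q$ we have $\sum|x_i|^2\leq n2^{-2q}$. The corresponding integral for $\fm_0$ is therefore bounded below by a positive constant times $2^{-2q(d+a-\tau-t)}$. This proves (2).
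\end{proof}

\subsection{Two tangent branches}

\begin{lemma}\label{lem:contact}
Let $y_1,y_2$ be part of a system of local coordinates at a point, and let
\[
\Delta=\kappa\operatorname{div}(y_2)+\kappa'\operatorname{div}(y_2-y_1^p),\qquad 0<\kappa,\kappa'<1,\quad p\geq1.
\]
Put $s=\kappa+\kappa'-1$. At this point, the pair is klt if and only if $ps<1$, and log canonical if and only if $ps\leq1$. If $1\leq ps<2$, then $\J(\Delta)=(y_1,y_2)$.
\end{lemma}

\begin{proof}
Blowing up the intersection of the two branches $p$ times gives a log resolution. For $1\leq q\leq p$, the $q$-th exceptional divisor defines the monomial valuation with $v_q(y_1)=1$ and $v_q(y_2)=q$. It has coefficient $q$ in the relative canonical divisor and coefficient $q(1+s)$ in the pullback of $\Delta$. Its log discrepancy is thus $1-qs$, and
\[
\J(\Delta)=\{f:v_q(f)\geq\lfloor qs\rfloor\text{ for }1\leq q\leq p\}.
\]
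If $1\leq ps<2$, the integers $\lfloor qs\rfloor$ are $0$ or $1$, and the last is $1$.
\end{proof}

\subsection{Klein forms}\label{subsec:klein}
Let $G\subset\mathrm{PGL}_2(\C)$ be a finite noncyclic subgroup of order $w$, and let $\widetilde G\subset\mathrm{SL}_2(\C)$ be its preimage. We recall the following facts from \cite{Kle84}.

The group $G$ has three non-free orbits on $\mathbb P^1$. The orders $(p_1,p_2,p_3)$ of their stabilizers are
\[
(2,2,k),\qquad(2,3,3),\qquad(2,3,4),\qquad(2,3,5),
\]
where $k\geq2$, and $w=2k,12,24,60$ respectively. In each case
\begin{equation}\label{eq:hurwitz}
\frac w{p_1}+\frac w{p_2}+\frac w{p_3}=w+2,\qquad \frac w{p_i}\geq2.
\end{equation}
Let $f_i\in\C[u,v]$ be a squarefree form of degree $w/p_i$ cutting out the $i$-th orbit. These forms are pairwise coprime and semi-invariant under $\widetilde G$. They can be scaled so that
\begin{equation}\label{eq:klein}
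f_1^{p_1}+f_2^{p_2}+f_3^{p_3}=0.
\end{equation}
The three terms are pairwise independent, so they transform by the same character of $\widetilde G$. In the dihedral case, \eqref{eq:klein} is the identity
\[
(u^k+v^k)^2-(u^k-v^k)^2-4(uv)^k=0.
\]

\begin{lemma}\label{lem:socle}
The form $f_3^{p_3-1}$ does not lie in the ideal $(f_1,f_2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:klein}, the Jacobian determinants of $(f_1^{p_1},f_2^{p_2})$ and $(f_2^{p_2},f_3^{p_3})$ agree. Coprimality then shows that $f_3^{p_3-1}$ divides $\operatorname{Jac}(f_1,f_2)$. The Grothendieck residue with denominators $f_1,f_2$ vanishes on the ideal $(f_1,f_2)$. Its value on $\operatorname{Jac}(f_1,f_2)$ is the local intersection number, which is positive \cite[Chapter~5]{GH78b}. Thus neither the Jacobian nor its factor $f_3^{p_3-1}$ lies in the ideal.
\end{proof}

\section{The local model and its multiplier ideals}\label{sec:local}

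Fix $G$ as in Section~\ref{subsec:klein}. Let $R=\C[u,v,z]$, graded with weights $(1,1,w)$, and let $\xi=\partial/\partial z$ at the origin.

\subsection{Three surfaces and their intersections}
Set
\[
r_1=-f_2^{p_2},\qquad r_2=f_1^{p_1},\qquad r_3=0,\qquad S_i=\{z=r_i\}\subset\A^3.
\]
Then $r_j-r_l=\pm f_i^{p_i}$. Write $W_i=(S_j\cap S_l)_{\mathrm{red}}$ and $W=W_1\cup W_2\cup W_3$. The curve $W_i$ has one component
\[
t\longmapsto\bigl(tu_0,\;tv_0,\;t^wr_j(u_0,v_0)\bigr)
\]
for each root $[u_0:v_0]$ of $f_i$. We call these components \emph{branches}. They are smooth and meet only at the origin, and $S_i$ meets $W_i$ only at the origin. By \eqref{eq:hurwitz}, $W$ has $w+2$ branches. Evaluation at $t=1$ on each of them defines maps $R_d\to\C^{w+2}$ with kernels $(I_W)_d$.

\begin{proposition}\label{prop:curve}
The map $R_d\to\C^{w+2}$ is injective for $d\leq w$ and surjective for $d\geq w$. The vector $\xi$ is tangent to $W$, but not to any union of $w+1$ branches.
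\end{proposition}

\begin{proof}
A nonzero binary form of degree at most $w$ cannot have $w+2$ distinct roots. For injectivity, it remains to exclude $z-h\in I_W$, where $h$ is a binary form of degree $w$. Since $W_2\cup W_3\subset S_1$ and $W_1\cup W_3\subset S_2$, such an $h$ would satisfy
\[
h-r_1=f_2f_3g_1,\qquad h-r_2=f_1f_3g_2
\]
for some forms $g_1,g_2$. Subtracting and dividing by $f_3$ gives $f_3^{p_3-1}=f_1g_2-f_2g_1$, contrary to Lemma~\ref{lem:socle}.

As $\dim R_w=w+2$, the map is bijective in degree $w$. Multiplying by powers of a linear form in $u,v$ that vanishes on no branch gives surjectivity in higher degrees.

The ideal $I_W$ is homogeneous and vanishes in degrees at most $w$, so $I_W\subset I_\xi$. Finally, a binary form of degree $w$ can take arbitrary values at $w+1$ pairwise independent vectors. Hence any $w+1$ branches lie on a surface $z=h$, to which $\xi$ is transverse.
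\end{proof}

\subsection{The critical divisors}
For a rational number $0<\delta\leq1$, define $\Delta_\delta=\sum\kappa_iS_i$, where
\begin{equation}\label{eq:kappa}
\kappa_1=1-\frac1{p_1}+\frac{2-\delta}w,\qquad
\kappa_2=1-\frac1{p_2}+\frac{2-\delta}w,\qquad
\kappa_3=1-\frac1{p_3}+\frac\delta w.
\end{equation}
By \eqref{eq:hurwitz}, we have $0<\kappa_i<1$ and
\begin{equation}\label{eq:degree}
\sum\kappa_i=2+\frac{2-\delta}w,\qquad \deg\Delta_\delta=2w+2-\delta.
\end{equation}
The numbers $s_i=\kappa_j+\kappa_l-1$ satisfy
\begin{equation}\label{eq:s}
p_1s_1=p_2s_2=1,\qquad p_3s_3=1+\frac{2p_3}w(1-\delta)\in[1,2).
\end{equation}

\begin{proposition}\label{prop:ideals}
We have $\J(\Delta_\delta)=I_W$ and
\[
\J^-(\Delta_\delta)=
\begin{cases}
I_{W_3}\cap R_{\geq w}&\text{if }\delta<1,\\
R_{\geq w-1}&\text{if }\delta=1.
\end{cases}
\]
In particular, $\Delta_\delta$ is $\xi$-critical. If $\delta<1$, its jumping module is the direct image of a line bundle on the normalization of $W_1\cup W_2$.
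\end{proposition}

\begin{proof}
Away from $W$, the surfaces $S_i$ are smooth and disjoint, so the pair is klt. At a point of $W_i\setminus\{0\}$, the functions $f_i$ and $z-r_j$ are part of a system of coordinates, and Lemma~\ref{lem:contact} applies. By \eqref{eq:s}, the following hold on $\A^3\setminus\{0\}$: the ideal $\J(\Delta_\delta)$ equals $I_W$, and $\J^-(\Delta_\delta)$ equals $I_{W_3}$ if $\delta<1$ and is trivial if $\delta=1$.

Apply Lemma~\ref{lem:shell}(1) with $t=0$ and $a=w+2$. The additional condition on an element of degree $d$ is $d>w-\delta$ for $\J(\Delta_\delta)$, and $d\geq w-\delta$ for $\J^-(\Delta_\delta)$. The first condition is automatic on $I_W$, by Proposition~\ref{prop:curve}. This gives both formulas.

We know that $I_W\subset I_\xi$. The element $z-r_1$ has degree $w$ and vanishes on $W_3$, so it lies in $\J^-(\Delta_\delta)\setminus I_\xi$. Thus $\Delta_\delta$ is $\xi$-critical.

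Suppose that $\delta<1$. The normalization of $W_1\cup W_2$ has coordinate ring $\bigoplus\C[t]$, with one summand for each branch. The restriction map from $I_{W_3}\cap R_{\geq w}$ to this ring has kernel $I_W$. By the surjectivity in Proposition~\ref{prop:curve}, its image is the invertible ideal $\bigoplus t^w\C[t]$.
\end{proof}

\subsection{The deficit}

\begin{proposition}\label{prop:deficit}
Let $n\geq3$, and let $\Delta$ be the pullback of $\Delta_\delta$ to $\A^3\times\A^{n-3}$. Then $\Delta$ is $\xi$-critical and $\dfc_\xi(\Delta)=\delta+n-3$.
\end{proposition}

\begin{proof}
Multiplier ideals commute with smooth pullback, so $\Delta$ is $\xi$-critical. Give the new coordinates weight one, so that $a=w+n-1$. Put $\tau=2w+2-\delta$ and $t_0=\delta+n-3$. Then $w+a=\tau+t_0$.

A homogeneous ideal that is not contained in $I_\xi$ has a nonzero element of degree $w$. If this holds for $\J((1-\varepsilon)\Delta\cdot\fm_0^t)$, then Lemma~\ref{lem:shell}(2) gives $t<t_0+\varepsilon\tau$. Letting $\varepsilon\to0$, we obtain $\dfc_\xi(\Delta)\leq t_0$.

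For the opposite inequality, let $\mathfrak b\subset\fm_0$ be the ideal of the $z$-axis, which is generated by the $n-1$ coordinates of weight one. It suffices to prove
\[
z-r_1\in\J\bigl((1-\varepsilon)\Delta\cdot\mathfrak b^{t_0}\bigr)\qquad(0<\varepsilon<1).
\]
Away from the $z$-axis, this follows from Proposition~\ref{prop:ideals}. The punctured axis does not meet the support of $\Delta$, and $t_0<n-1$, so the multiplier ideal is trivial along it. Since $w+a>(1-\varepsilon)\tau+t_0$, Lemma~\ref{lem:shell}(1) gives the membership at the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take the dihedral group of order $w=2k$ and $\delta=1$, and pull back to $\A^3\times\A^{n-3}$. The multiplicity of $\Delta$ is given by \eqref{eq:degree}, and its deficit is $n-2$ by Proposition~\ref{prop:deficit}. By Proposition~\ref{prop:ideals}, its multiplier ideal defines $W\times\A^{n-3}$, a union of $2k+2$ smooth components through the origin. The assertions about $\xi$ follow from Proposition~\ref{prop:curve}.
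\end{proof}

\section{Passage to a smooth projective threefold}\label{sec:global}

We now realize the local model in a projective threefold, in such a way that the branches of each $W_i$ belong to one irreducible curve. The branches are permuted by the monodromy of a flat bundle.

\subsection{The base surface}
Choose a smooth projective surface $Y_0$ with a surjection $\pi_1(Y_0)\to\widetilde G$, for instance a product of curves of large genus. Let $q:Z\to Y_0$ be the associated connected \'etale cover. The standard representation of $\widetilde G$ defines a flat bundle $\mathcal V$ of rank two with trivial determinant. We use the same letter for its pullback to a blow-up of $Y_0$.

If $M$ is a line bundle and $\sigma$ is a section of $\mathcal V\otimes M$, then $f_i(\sigma)$ is a section of $M^{\otimes w/p_i}$ twisted by a torsion line bundle.

\begin{proposition}\label{prop:surface}
There are a blow-up $Y$ of $Y_0$ at finitely many points, a line bundle $M$ on $Y$, and a section $\sigma\in H^0(Y,\mathcal V\otimes M)$ with the following properties.
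\begin{enumerate}[label=(\arabic*)]
\item The zero scheme of $\sigma$ is one reduced point $y$, and $M^2=1$.
\item The divisors $C_i=\operatorname{div}f_i(\sigma)\equiv(w/p_i)M$ are integral. Away from $y$, they are smooth and pairwise disjoint.
\item $M$ is nef, and $M-E$ is ample for some effective $\Q$-divisor $E$ disjoint from every $C_i$.
\item Every section of $K_Y+2M$ vanishes at $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an ample line bundle $H$ such that $\mathcal V\otimes H$ is globally generated, and let $\sigma_0$ be a general section. It has $c_2(\mathcal V\otimes H)=H^2>0$ zeros, all reduced. Keep one of them, call it $y$, and blow up the others. Let $M$ be the pullback of $H$ minus the sum of the exceptional curves. The pullback of $\sigma_0$ is divisible by the equation of each exceptional curve, and the quotient $\sigma$ has no zero on these curves. Thus $y$ is its only zero, and $M^2=c_2(\mathcal V\otimes M)=1$. This proves (1).

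On $Z$, the section $q^*\sigma_0$ is a pair of sections of $q^*H$. Let $\ell$ be a linear factor of $f_i$. As $\sigma_0$ varies, the sections $\ell(q^*\sigma_0)$ form a base-point-free subsystem of the ample system $|q^*H|$. For general $\sigma_0$, each of the finitely many curves $\ell(q^*\sigma_0)=0$ is therefore smooth and connected. On $Z\times_{Y_0}Y$, the section $\ell(\sigma)$ cuts out the strict transform of this curve. Two such strict transforms meet only where $\sigma$ vanishes, that is, over $y$. The group $\widetilde G$ permutes the roots of $f_i$ transitively, so (2) follows.

The curve $C_1$ is irreducible of positive self-intersection, so $M$ is nef and big. Write $M\equiv B+D$ with $B$ ample and $D$ effective. The curves $C$ with $M\cdot C=0$ are components of $D$, and they have negative definite intersection matrix by the Hodge index theorem. They are disjoint from every $C_i$, since $C_i\equiv(w/p_i)M$ and $M\cdot C_i>0$. Choose an effective combination $E_0$ of these curves that has negative degree on each of them, with $E_0=0$ if there are none. For small rational $t>0$, the class $M-tE_0$ is positive on every component of $D$. It is positive on every other curve because $B-tE_0$ is ample. Its square is positive, so Nakai's criterion proves (3) with $E=tE_0$.

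For (4), we use the residue theorem \cite{GH78a} in the following form. Suppose that a section of a rank two bundle $\mathcal E$ on a smooth projective surface has a finite reduced zero scheme. Then a section of $K_Y\otimes\det\mathcal E$ that vanishes at all but one of its points vanishes at the remaining point. Apply this to $\mathcal E=\mathcal V\otimes M$, whose determinant is $2M$.
\end{proof}

\subsection{The threefold}
The three terms of \eqref{eq:klein} have the same character. Hence $r_1(\sigma),r_2(\sigma),r_3(\sigma)$ are sections of a single line bundle $P\equiv wM$. Let $\pi:X\to Y$ be the $\mathbb P^1$-bundle obtained by adding a section at infinity $\Sigma$ to the total space of $P$. If $S$ is the zero section, then
\begin{equation}\label{eq:classes}
S\sim\Sigma+\pi^*P,\qquad K_X\sim\pi^*K_Y-S-\Sigma,\qquad \pi_*\cO_X(S)=\cO_Y\cdot z\oplus P,
\end{equation}
where $z$ is the equation of $S$. The divisor $S$ is $\pi$-ample. It is also nef, since its normal bundle $P$ is nef.

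From now on, $S_i\sim S$ denotes the graph of $r_i(\sigma)$, and we put $W_i=(S_j\cap S_l)_{\mathrm{red}}$ and $W=\bigcup W_i$. The projection identifies $W_i$ with the irreducible curve $C_i$. Let $x\in S$ be the point over $y$, and let $\xi$ be a nonzero vertical vector at $x$.

For $0<\delta\leq1$ and a small rational $\eta>0$, use the coefficients \eqref{eq:kappa} to define
\begin{align*}
\Delta&=\sum_i\kappa_iS_i+\Bigl(1-\frac2w+\eta\Bigr)\Sigma+\eta w\,\pi^*E,\\
A&=\frac\delta wS-\eta\Sigma-\eta w\,\pi^*E,\\
N&=S+\pi^*(K_Y+2M).
\end{align*}

\begin{proposition}\label{prop:threefold}
For sufficiently small $\eta$, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $N\equiv K_X+\Delta+A$, the divisor $A$ is ample, and $A\cdot W_i=\delta w/p_i$.
\item The analytic germ of $(X,\Delta,\xi)$ at $x$ is isomorphic to the germ of $(\A^3,\Delta_\delta,\partial/\partial z)$ at $0$, up to scaling $\xi$.
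\item We have $\lfloor\Delta\rfloor=0$ and $\J(\Delta)=I_W$. Away from $x$, the ideal $\J^-(\Delta)$ equals $I_{W_3}$ if $\delta<1$ and is trivial if $\delta=1$.
\item $|N|$ does not separate $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:degree} and \eqref{eq:classes},
\[
\Delta+A\equiv\Bigl(2+\frac2w\Bigr)S+\Bigl(1-\frac2w\Bigr)\Sigma\equiv2S+\Sigma+2\pi^*M\equiv N-K_X.
\]
We also have
\[
A\equiv\Bigl(\frac\delta w-\eta\Bigr)S+\eta w\,\pi^*(M-E).
\]
This class is ample for $0<\eta<\delta/w$, because $S$ is nef and $\pi$-ample and $M-E$ is ample. The curve $W_i$ is disjoint from $\Sigma$ and from $\pi^{-1}(E)$. Hence
\[
A\cdot W_i=\frac\delta w\,P\cdot C_i=\delta\,M\cdot C_i=\frac{\delta w}{p_i},
\]
which proves (1).

Near $y$, choose a flat frame of $\mathcal V$ coming from a local section of the cover, and choose a frame of $M$. These induce a frame of $P$. Since $\sigma$ has a reduced zero at $y$, its two components are analytic coordinates $u,v$. In these coordinates $S_i=\{z=r_i(u,v)\}$. The other components of $\Delta$ do not pass through $x$, so (2) follows.

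The surfaces $S_1,S_2,S_3,\Sigma$ are smooth, and they are pairwise disjoint away from $W$. For $\eta=0$, the pair is therefore klt on $X\setminus W$. The perturbation is supported on the compact set $\Sigma\cup\pi^{-1}(E)$, which is disjoint from $W$, so this remains true for small $\eta$. In particular $\lfloor\Delta\rfloor=0$. At a point of $W_i\setminus\{x\}$, the function $f_i(\sigma)$ is a local coordinate on $Y$ by Proposition~\ref{prop:surface}(2), and $S_i$ does not pass through the point. Lemma~\ref{lem:contact} and \eqref{eq:s} now give (3) away from $x$. At $x$, use (2) and Proposition~\ref{prop:ideals}.

Finally, \eqref{eq:classes} shows that every section of $N$ has the form
\[
\alpha z+\beta,\qquad \alpha\in H^0(Y,K_Y+2M),\quad \beta\in H^0(Y,K_Y+2M+P).
\]
In the coordinates above, its derivative along $\partial/\partial z$ at $x$ is $\alpha(y)$. This is zero by Proposition~\ref{prop:surface}(4), which proves (4).
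\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:threefold} with $(p_1,p_2,p_3)=(2,2,2m)$, $w=4m$ and $\delta=1/2$. Then $A\cdot W_1=A\cdot W_2=m$, and $|N|$ does not separate $\xi$. The divisor $\Delta$ is $\xi$-critical by Proposition~\ref{prop:ideals}. Restriction to the normalization of $W_1\cup W_2$ identifies the jumping module with an invertible ideal. This holds at $x$ by the proof of Proposition~\ref{prop:ideals}, and elsewhere by Proposition~\ref{prop:threefold}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ico}]
Take $(p_1,p_2,p_3)=(2,3,5)$, $w=60$ and $\delta=1$. Again $\Delta$ is $\xi$-critical, $\J(\Delta)=I_W$, and $|N|$ does not separate $\xi$. The ideal $\J^-(\Delta)$ is trivial away from $x$, so the pair is log canonical there. The degrees $A\cdot W_i=60/p_i$ are $30$, $20$ and $12$.
\end{proof}

\section{Optimality among three graphs}\label{sec:optimal}

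In Theorem~\ref{thm:ico}, the degree $A\cdot W_i$ equals $\dfc_\xi(\Delta)\cdot\mult_xW_i$. We show that no other choice of three homogeneous graphs increases the smallest of these three numbers.

\begin{proposition}\label{prop:optimal}
Let $r_1,r_2,r_3$ be binary forms of degree $w\geq2$ whose differences are nonzero and pairwise coprime. Put $S_i=\{z=r_i\}$ and $\Delta=\sum\kappa_iS_i$, where $0<\kappa_i<1$. Suppose that $(\A^3,\Delta)$ is log canonical away from $0$, that $\Delta$ is critical for $\xi=\partial/\partial z$, and that $\J(\Delta)$ is the ideal of a reduced curve $W$. Let $b_i$ be the number of branches of $W$ in $S_j\cap S_l$. Then
\[
\dfc_\xi(\Delta)\leq1,\qquad \dfc_\xi(\Delta)\cdot\min_ib_i\leq12.
\]
\end{proposition}

\begin{proof}
Every branch of $W$ lies on exactly two of the surfaces. If $b_i=0$, then $W\subset S_i$, which contradicts $I_W\subset I_\xi$. So every $b_i$ is positive.

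Put $s_i=\kappa_j+\kappa_l-1<1$. By Lemma~\ref{lem:contact}, a branch of $W$ in $S_j\cap S_l$ lies over a root of $r_j-r_l$ of multiplicity exactly $p_i=1/s_i$. Thus $p_i\geq2$ is an integer and $b_i\leq w/p_i$. Since $\xi$ is tangent to $W$, interpolation gives $\sum b_i\geq w+2$. Consequently,
\[
\gamma:=\sum\kappa_i-2=\frac12\Bigl(\sum\frac1{p_i}-1\Bigr)\geq\frac1w.
\]
After reordering, $(p_1,p_2,p_3)$ is therefore one of the triples of Section~\ref{subsec:klein}.

The divisor $\Delta$ has degree $(2+\gamma)w$. As in Proposition~\ref{prop:deficit}, Lemma~\ref{lem:shell}(2) gives $\dfc_\xi(\Delta)\leq2-\gamma w\leq1$. Hence
\[
\dfc_\xi(\Delta)\,b_3\leq\frac{w(2-\gamma w)}{p_3}\leq\frac1{\gamma p_3}.
\]
For the four types of triples, the last quantity is $2$, $4$, $6$ and $12$.
\end{proof}

\begin{remark}[Limits of the result]\label{rem:scope}
The examples are not counterexamples to Fujita's conjecture, because $A$ is not a large multiple of an ample Cartier divisor. On the three surfaces, $A^2\cdot S_i$ tends to $\delta^2\leq1$ as $\eta\to0$. In Theorem~\ref{thm:main}, we also have $A\cdot W_3=1$. What the theorem shows is that positivity on the support of the jumping module does not suffice, so a proof of very ampleness must use further information. We do not know whether the smallest degree in Theorem~\ref{thm:ico} can be made arbitrarily large by using divisors outside the class of Proposition~\ref{prop:optimal}.
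\end{remark}

\end{document}
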